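# Tilting objects of small global dimension for Geigle-Lenzing complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Geigle-Lenzing complete intersection of dimension $d+1$, Herschend, Iyama, Minamoto and Oppermann constructed tilting objects in the stable category of Cohen-Macaulay modules and on the associated projective space. They asked when the endomorphism algebra can be chosen of global dimension at most $d$. For hypersurfaces with $n$ weights all equal to $p$, we show that the least global dimension attained in the stable category is $n-\lfloor n/(p-1)\rfloor$, and that $d$-Cohen-Macaulay finiteness holds exactly when $d\ge 2p-4$. We construct $2$-tilting bundles on all Fano Geigle-Lenzing planes outside a finite list of weight types. We also give an obstruction from Hochschild homology, which shows that in every dimension $d\ge2$ some Fano Geigle-Lenzing space has no $d$-tilting bundle.

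## 1. Introduction

### 1.1. Geigle-Lenzing complete intersections and $d$-tilting objects

Let $k$ be an algebraically closed field. Choose linear forms $\ell_1,\dots,\ell_n\in k[T_0,\dots,T_d]$ in general position and weights $p_1,\dots,p_n\ge2$. The associated *Geigle-Lenzing (GL) complete intersection* is
$$R=k[T_0,\dots,T_d,X_1,\dots,X_n]/(X_i^{p_i}-\ell_i\mid 1\le i\le n).$$
It is graded by $\mathbb L=\langle\vec x_1,\dots,\vec x_n,\vec c\mid p_i\vec x_i=\vec c\,\rangle$, with $\deg X_i=\vec x_i$ and $\deg T_j=\vec c$. Put $\vec\omega=(n-d-1)\vec c-\sum\vec x_i$. We write
$$\mathcal T=\underline{\mathsf{CM}}^{\mathbb L}R,\qquad \operatorname{coh}\mathbb X=\operatorname{mod}^{\mathbb L}R/\operatorname{mod}^{\mathbb L}_0R$$
for the stable category of graded Cohen-Macaulay modules and the category of sheaves on the *GL projective space* $\mathbb X$. One calls $\mathbb X$ *Fano*, *Calabi-Yau* or *anti-Fano* according as $\sum 1/p_i$ is greater than, equal to or less than $n-d-1$.

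Herschend, Iyama, Minamoto and Oppermann [HIMO] proved that $\mathcal T$ and $\mathsf D^{\rm b}(\operatorname{coh}\mathbb X)$ have tilting objects. A tilting object is *$e$-tilting* if its endomorphism algebra has global dimension at most $e$. Higher Auslander-Reiten theory requires the case $e=d$. A $d$-tilting bundle on $\mathbb X$ yields a $d$-representation infinite algebra. A $d$-tilting object in $\mathcal T$ makes $(R,\mathbb L)$ *$d$-CM finite*: the category $\mathsf{CM}^{\mathbb L}R$ then has a $d$-cluster tilting subcategory with finitely many indecomposables up to degree shift.

In [HIMO], both kinds of $d$-tilting objects are constructed when $n\le d+1$, and when $n=d+2$ and the weights contain one of
$$(2,2),\qquad(2,3,q),\qquad(3,3,q,q')\qquad(q,q'\in\{3,4,5\}).\tag{1.1}$$
A $d$-tilting object in $\mathcal T$ is also found when at least $3(n-d)-4$ weights equal $2$. For $d\ge1$ the Fano condition is shown to be necessary for both categories, and not sufficient for $\mathcal T$. Whether it suffices for $\mathbb X$ is left open.

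Since then, the planes of types $(2,2,2,p)$ and $(2,2,p,q)$ have been studied in detail [CRW, CW], and further derived equivalences for hypersurfaces were given in [W]. Tomonaga treated toric Fano stacks of Picard number at most two [T1], and proved that the smooth projective surfaces with a $2$-tilting bundle are the weak del Pezzo surfaces [T2]. To our knowledge, no weight type has been added to the above lists.

### 1.2. Results on complete intersections

For a hypersurface with all weights at least $3$, the tilting object of [HIMO] has an endomorphism algebra of global dimension $n$. Our first result gives the optimal value for equal weights.

**Theorem 1.1** (Section 4). *Let $n=d+2$ and $p_1=\dots=p_n=p$. The least global dimension of the endomorphism algebra of a tilting object in $\mathcal T$ is*
$$n-\left\lfloor\frac n{p-1}\right\rfloor .$$
*For $d\ge1$ the following are equivalent.*

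- (a) *$\mathcal T$ has a $d$-tilting object.*
- (b) *$(R,\mathbb L)$ is $d$-CM finite.*
- (c) *$d\ge2p-4$.*

For unequal weights, call a subfamily of the weights a *block* if, for some $p\ge2$, it is one of
$$(\underbrace{p,\dots,p}_{p-1}),\qquad(3,4),\qquad(3,5),\qquad(4,4,p),\qquad(3,6,p).$$
A *weak block* is either a block or a family of $r\ge1$ weights, each at most $r+1$. The list (1.1) consists of the unions of two blocks of length at most two.

**Theorem 1.2** (Section 7). *Let $n=d+2\ge3$.*

- (a) *If the weights contain two disjoint blocks, then $\mathcal T$ has a $d$-tilting object.*
- (b) *If they contain two disjoint weak blocks, then $(R,\mathbb L)$ is $d$-CM finite, and $R^{(\vec\omega)}=\bigoplus_\ell R_{\ell\vec\omega}$ has a non-commutative crepant resolution. This applies whenever $d\ge2\max_ip_i-4$.*

### 1.3. Results on projective spaces

For $d=2$, the infinite series in (1.1) are the planes containing a domestic weighted line. We prove the corresponding result for tubular lines.

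**Theorem 1.3** (Section 6). *In each of the following cases, $\mathcal T$ has a $d$-tilting object and $\mathbb X$ has a $d$-tilting bundle.*

- *$n=d+2\ge4$, and $(p_1,p_2,p_3)$ is $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.*
- *$d=2$, and the weights are $(2,2,2,2,p)$.*

In the other direction, put
$$\mu(\ell)=\sum_{i=1}^n\left(\left\lfloor\frac\ell{p_i}\right\rfloor+\left\lceil\frac\ell{p_i}\right\rceil\right).$$

**Theorem 1.4** (Theorem 3.1). *Let $n=d+2\ge3$. If $\mathcal T$ or $\mathsf D^{\rm b}(\operatorname{coh}\mathbb X)$ has a $d$-tilting object, then*
$$\mu(\ell)\ge2\ell\quad\text{for all }\ell\ge1.\tag{1.2}$$

Condition (1.2) fails for the Fano plane of type $(2,5,5,5)$. For each $d\ge3$ it also fails for the Fano space whose $d+2$ weights all equal $d+1$. These spaces are therefore not derived equivalent to any $d$-representation infinite algebra.

**Corollary 1.5** (Section 7). *Let $d=2$ and let $\mathbb X$ be Fano. Outside $112$ weight types, $\mathcal T$ has a $2$-tilting object and $\mathbb X$ has a $2$-tilting bundle. For $70$ of these $112$ types, neither $\mathcal T$ nor $\mathsf D^{\rm b}(\operatorname{coh}\mathbb X)$ has a $2$-tilting object.*

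We do not settle the remaining $42$ types, which are listed in Section 7. Nor do we know whether the conditions of Theorem 1.1 imply that $\mathbb X$ has a $d$-tilting bundle. Our results suggest the following question.

**Problem 1.6.** For $n=d+2\ge3$, is (1.2) sufficient for the existence of a $d$-tilting object in $\mathcal T$?

## 2. Preliminaries

We write $\operatorname{Hom}^*(X,Y)=\bigoplus_j\operatorname{Hom}(X,Y[j])$. The Serre functor is denoted by $\nu$, and $\nu_e=\nu[-e]$.

### 2.1. Facts on GL complete intersections

We use the following results of [HIMO, Chapters 4–7].

**(H1)** The category $\mathcal T$ is equivalent to $\mathsf D^{\rm b}(\operatorname{mod}^{\mathbb L}R)/\mathsf K^{\rm b}(\operatorname{proj}^{\mathbb L}R)$. Put $\vec\delta=(n-d-2)\vec c+\sum(p_i-2)\vec x_i$. The graded $R$-modules supported in the interval $[0,\vec\delta]$ form the module category of an algebra $A^{\rm CM}$ of finite global dimension, and the natural functor $\mathsf D^{\rm b}(\operatorname{mod}A^{\rm CM})\to\mathcal T$ is an equivalence. We have $\nu_d=(\vec\omega)$ on $\mathcal T$ and on $\mathsf D^{\rm b}(\operatorname{coh}\mathbb X)$. If $n=d+2$, then $A^{\rm CM}=\bigotimes_ik\mathbb A_{p_i-1}$, and $(\vec c)\simeq[2]$ on $\mathcal T$.

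**(H2)** Let $d\ge1$. In the Calabi-Yau case, $\mathcal T\simeq\mathsf D^{\rm b}(\operatorname{coh}\mathbb X)$. In the anti-Fano case, $\mathsf D^{\rm b}(\operatorname{coh}\mathbb X)$ is a semiorthogonal component of $\mathcal T$. If $\mathsf D^{\rm b}(\operatorname{coh}\mathbb X)$ has a $d$-tilting object, then $\mathbb X$ is Fano.

**(H3)** Let $d\ge1$. A $d$-cluster tilting subcategory of $\mathsf{CM}^{\mathbb L}R$ is stable under $(\vec\omega)$, and every Cohen-Macaulay module has a resolution of length at most $d-1$ by its objects. A $d$-tilting object in $\mathcal T$ implies $d$-CM finiteness. Outside the Calabi-Yau case, $d$-CM finiteness implies that $R^{(\vec\omega)}$ has a non-commutative crepant resolution.

**(H4)** Let $V\in\mathcal T$ be $d$-tilting. Let $s:\mathbb L\to\mathbb Z$ be order preserving, with $s(\vec x-\vec\omega)\ge s(\vec x)$ and $s(\vec x+\vec c)>s(\vec x)$. Suppose that
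$$j\in\{0,-1\},\quad\operatorname{Hom}_{\mathcal T}(V,k(-\vec x)[j])\ne0\quad\Longrightarrow\quad s(\vec x)=j.\tag{2.1}$$
Then $\mathbb X$ has a $d$-tilting bundle. If also $n=d+2$ and $s(\vec x+\vec c)=s(\vec x)+2$, then each GL space of dimension $d'\ge d$ whose $d'+2$ weights extend the given ones has a $d'$-tilting bundle.

In [HIMO, Section 7.3], condition (2.1) is expressed by saying that $V$ has a strict $\gamma$-presentation, where $\gamma(\vec x)=-s(-\vec x)/2$. To compare the two forms, represent $V$ by a module without free summands. The Hom space in (2.1) is then nonzero exactly when $R(-\vec x)$ occurs in its projective cover ($j=0$) or its injective hull ($j=-1$).

### 2.2. Silting objects

Let $\mathcal D=\mathsf D^{\rm b}(\operatorname{mod}A)$, where $A$ is finite dimensional of finite global dimension. A silting object $U$ defines a bounded t-structure with a length heart. Its aisle
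$$\mathcal D^{\le0}=\{X\mid\operatorname{Hom}(U,X[i])=0\text{ for }i>0\}$$
is the closure of $U$ under extensions, summands and positive shifts.

A finite family $(E_y)$ is *simple-minded* if it generates $\mathcal D$ as a thick subcategory, has no morphisms of negative degree, and satisfies $\dim\operatorname{Hom}(E_y,E_{y'})=\delta_{yy'}$. By [KY], these families are exactly the families of simple objects of the above hearts.

As in [HI], we call $U$ *$e$-silting* if $\nu_e^{-1}U\in\mathcal D^{\le0}$, or equivalently $\nu_e^{-1}\mathcal D^{\le0}\subset\mathcal D^{\le0}$. By Serre duality, this means that $\operatorname{Hom}(E_y,E_{y'}[i])=0$ for all $i>e$. A tilting object is $e$-silting exactly when it is $e$-tilting. By the Künneth formula, the tensor product of an $e$-silting and an $e'$-silting object is $(e+e')$-silting over the tensor product algebra, and likewise for tilting objects.

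Part (a) below is the silting form of [I, Theorem 1.23]; compare [HI].

**Lemma 2.1.** *Let $U$ be $e$-silting with $e\ge1$, and suppose that $\nu_e^{-m}\simeq[r]$ with $m,r>0$.*

- (a) *$\mathcal U=\operatorname{add}\{\nu_e^\ell U\mid\ell\in\mathbb Z\}$ is $e$-cluster tilting in $\mathcal D$.*
- (b) *If $r=e$, then $U$ is tilting.*

*Proof.* We have $\operatorname{Hom}(U,\nu_e^{\ell}U[i])=0$ for $\ell\le0$ and $i>0$. Serre duality gives
$$\operatorname{Hom}(U,\nu_e^\ell U[i])=0\qquad(\ell\ge1,\ i<e).\tag{2.2}$$

(a) These vanishings show that $\operatorname{Hom}(\mathcal U,\mathcal U[i])=0$ for $0<i<e$. By periodicity, each object has morphisms to or from only finitely many $\nu_e^\ell U$. Thus $\mathcal U$ is functorially finite.

Let $X$ be indecomposable with $\operatorname{Hom}(\mathcal U,X[i])=0$ for $0<i<e$. Since $\operatorname{Hom}(\mathcal D^{\ge e},\mathcal D^{\le-1})=0$, the truncation triangle of each $\nu_e^\ell X$ splits. So each $\nu_e^\ell X$ lies in $\mathcal D^{\le0}$ or in $\mathcal D^{\ge e}$, and both cases occur by periodicity. We may therefore assume that $X\in\mathcal D^{\le0}$ and $\nu_eX\in\mathcal D^{\ge e}$. Serre duality gives $\operatorname{Hom}(X,\mathcal D^{\le-1})=0$. A right $\operatorname{add}U$-approximation of $X$ has its cone in $\mathcal D^{\le-1}$, so it splits, and $X\in\mathcal U$. The other orthogonality condition is equivalent to this one by Serre duality.

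(b) For $i>0$, choose $a\ge1$ with $0\le ae-i<e$. Then $U[-i]\simeq\nu_e^{am}U[ae-i]$, and (2.2) applies. ∎

## 3. Necessary conditions

This section proves the following statement, which contains Theorem 1.4.

**Theorem 3.1.** *Let $n=d+2$ and $m=\operatorname{lcm}(p_1,\dots,p_n)$.*

- (a) *If $\mathcal T$ has an $e$-silting object, then $\mu(\ell)\ge(n-e)\ell$ for all $\ell\ge1$.*
- (b) *If $d\ge1$ and $\mathsf D^{\rm b}(\operatorname{coh}\mathbb X)$ has a $d$-tilting object, then (1.2) holds.*
- (c) *If $d\ge1$ and $(R,\mathbb L)$ is $d$-CM finite, then (1.2) holds for $\ell=m-1$. Equivalently, $N:=m(\sum1/p_i-1)$ satisfies $2N\ge d$.*

The principle that tilting objects force negative Hochschild homology to vanish is used in [BH]. We apply it with coefficients in powers of the inverse Serre functor. The numbers $\mu(\ell)-2\ell$ also occur as indices of Reeb orbits on Brieskorn manifolds [vK].

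For a dg category $\mathcal C$ with an endofunctor $F$, let $\mathrm{HH}(\mathcal C,F)$ be the Hochschild complex with coefficients in $\mathcal C(-,F-)$. It is built from the complexes
$$\mathcal C(X_0,X_1)\otimes\dots\otimes\mathcal C(X_{r-1},X_r)\otimes\mathcal C(X_r,FX_0)[r],\qquad r\ge0.\tag{3.1}$$
By Morita invariance, the $X_i$ may be restricted to any family of generators.

If $F$ is an automorphism and $\mathcal N$ is an $F$-stable full subcategory with dg quotient $\mathcal Q$, there is a triangle
$$\mathrm{HH}(\mathcal N,F)\to\mathrm{HH}(\mathcal C,F)\to\mathrm{HH}(\mathcal Q,F)\to.\tag{3.2}$$
Indeed, there is a triangle of bimodules $\mathcal C\otimes^{\mathbf L}_{\mathcal N}\mathcal C\to\mathcal C\to\mathcal Q$, and $\mathcal Q\otimes^{\mathbf L}_{\mathcal C}\mathcal Q\simeq\mathcal Q$ [D]. Twisting by $F$ and taking Hochschild complexes gives (3.2).

**Lemma 3.2.** *Let $A=\bigotimes_{i=1}^nk\mathbb A_{p_i-1}$ and $\ell\ge1$. Then $\mathrm{HH}_j(A,\nu_e^{-\ell})\ne0$ for $j=\mu(\ell)-(n-e)\ell$.*

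*Proof.* First let $A=k\mathbb A_{p-1}$, and let $\Theta$ be the bimodule complex representing $\nu^{-1}[1]$. Then $\Theta^p\simeq A[2]$. For $0<\ell<p$, the cohomology of $\Theta^\ell$ lies in degrees $-1$ and $0$. As $A$ has a projective bimodule resolution of length at most one, $\mathrm{HH}_j(A,\Theta^\ell)$ vanishes unless $0\le j\le2$.

The Euler characteristic of $\mathrm{HH}(A,M)$ is the trace of $M\otimes^{\mathbf L}_A-$ on $K_0(A)$. Indeed, both are additive in $M$, and both equal $\dim e_bAe_a$ for $M=Ae_a\otimes e_bA$. The eigenvalues of $\Theta$ on $K_0(A)$ are the nontrivial $p$-th roots of unity, so $\Theta^\ell$ has trace $-1$. Hence $\mathrm{HH}_1(A,\Theta^\ell)\ne0$.

Together with $\mathrm{HH}_0(A,A)\ne0$ and periodicity, this gives a nonzero class in degree $\lfloor\ell/p\rfloor+\lceil\ell/p\rceil$ for every $\ell$. In general $\nu_e^{-1}=(\bigotimes_i\Theta_i)[e-n]$, and the Künneth formula finishes the proof. ∎

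*Proof of Theorem 3.1.* (a) Take all $X_i$ in (3.1) equal to the $e$-silting object, and $F=\nu_e^{-\ell}$. No factor has cohomology in positive degrees, so $\mathrm{HH}_j=0$ for $j<0$. Now apply Lemma 3.2.

(b) By (H2), $\mathbb X$ is Fano. Let $\mathcal C$ be the dg enhancement of $\mathsf D^{\rm b}(\operatorname{mod}^{\mathbb L}R)$ by projective resolutions, and let $F=(-\ell\vec\omega)$. Let $\mathcal P$ and $\mathcal S$ be the subcategories generated by the $R(\vec x)$ and by the $k(\vec x)$, respectively. Then $\mathcal C/\mathcal P$ enhances $\mathcal T$, and $\mathcal C/\mathcal S$ enhances $\mathsf D^{\rm b}(\operatorname{coh}\mathbb X)$.

We have $\operatorname{Hom}^*(k(\vec x),k(\vec x'))=0$ unless $\vec x'\le\vec x$. The Fano condition gives $-\ell\vec\omega\not\le0$. So every complex (3.1) formed from the $k(\vec x)$ is acyclic, and $\mathrm{HH}(\mathcal S,F)=0$. Morphisms between the $R(\vec x)$ lie in degree zero, so $\mathrm{HH}_j(\mathcal P,F)=0$ for $j<0$. Thus (3.2) gives
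$$\mathrm{HH}_j(\mathcal C/\mathcal S,F)\simeq\mathrm{HH}_j(\mathcal C/\mathcal P,F)\qquad(j<0).$$

The left side vanishes by the argument of (a), applied to the $d$-tilting object on $\mathbb X$. The right side is $\mathrm{HH}_j(A^{\rm CM},\nu_d^{-\ell})$. Indeed, the bimodule complex representing $(\vec\omega)[d]$ induces the Serre functor, so it is concentrated in degree zero and isomorphic to $\operatorname{Hom}_k(A^{\rm CM},k)$. Lemma 3.2 gives (1.2).

(c) Let $\mathcal U\subset\mathcal T$ be the image of a $d$-cluster tilting subcategory with finitely many indecomposables up to degree shift. Since $(\vec c)\simeq[2]$ and $\mathbb L/\mathbb Z\vec c$ is finite, $\mathcal U$ has finitely many indecomposables up to suspension. By (H3), $\mathcal T$ has Rouquier dimension at most $d-1$.

Suppose that $\mathbb X$ is not Fano. Then there are essentially surjective triangle functors
$$\mathcal T\to\mathsf D^{\rm b}(\operatorname{coh}\mathbb X)\to\mathsf D^{\rm b}(\operatorname{coh}\mathbb P^d).$$
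The first comes from (H2). The second takes the components of degrees in $\mathbb Z\vec c$, and is left inverse to extension of scalars. This is impossible, since the last category has dimension at least $d$ [Ro]. Hence $N>0$.

Now $\mathcal U\neq0$ is stable under $(-m\vec\omega)=(N\vec c)\simeq[2N]$. So $\operatorname{Hom}(\mathcal U,\mathcal U[2N])\ne0$, which forces $2N\ge d$. ∎

## 4. Silting objects from parking functions

In this section $\mathcal D=\mathsf D^{\rm b}(\operatorname{mod}\bigotimes_{i=1}^nk\mathbb A_{p_i-1})$. We prove the following result and deduce Theorem 1.1.

**Theorem 4.1.** *If $n\ge1$ and $p_i\le n+1$ for all $i$, then $\mathcal D$ has an $(n-1)$-silting object. If all $p_i$ equal $n+1$, this object is tilting.*

In $\mathsf D^{\rm b}(\operatorname{mod}k\mathbb A_{p-1})$, let $S_0$ be the simple injective module, and put $S_j=\tau^jS_0$ for $j\in\mathbb Z$. The simple modules are $S_0,\dots,S_{p-2}$. The Auslander-Reiten quiver shows the following.

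- $S_{j+p}=S_j[-2]$ and $\nu S_j=S_{j+1}[1]$.
- $\operatorname{Hom}^*(S_j,S_{j'})=0$ unless $j'-j\equiv0,1\pmod p$. For $\varepsilon\in\{0,1\}$, the space $\operatorname{Hom}^*(S_j,S_{j+\varepsilon})$ is one-dimensional and lies in degree $\varepsilon$.
- Any $p-1$ of the $S_j$ with distinct indices modulo $p$ form a full exceptional collection, in a suitable order.

For $z\in\mathbb Z^n$, put $S_z=S_{z_1}\otimes\dots\otimes S_{z_n}\in\mathcal D$. We select a simple-minded family among the shifts of these objects.

Choose intervals $J_i\subset\mathbb Z$ with $p_i-1$ elements, and put $Y=\prod J_i$. Choose a finite nonempty set $C\subset\mathbb Z$ and a function $\phi:C\to\mathbb R$ whose values are pairwise incongruent modulo $\mathbb Z$. For $y\in Y$, let $t(y)\in C$ be the unique point minimizing
$$F_y(t)=\phi(t)+\#\{i\mid y_i<t\},$$
and set
$$z(y)_i=\begin{cases}y_i-1&\text{if }y_i<t(y),\\ y_i&\text{if }y_i\ge t(y).\end{cases}$$
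Note that $z(y)_i$ lies in $\{\min J_i-1\}\cup J_i$, which is a complete residue system modulo $p_i$.

**Proposition 4.2.**

- (a) *If $\operatorname{Hom}^*(S_{z(y)},S_{z(y')})\ne0$, then $t(y)\le t(y')$.*
- (b) *The objects $S_{z(y)}$, $y\in Y$, generate $\mathcal D$.*

*Proof.* (a) Write $t,z$ and $t',z'$ for the data of $y$ and $y'$, and suppose that $t'<t$. If $t'\le y'_i<t$, then $z'_i=y'_i\in J_i$, so $z_i\in\{y'_i-1,y'_i\}$. Thus $z_i<t$, which forces $y_i<t$ and $y_i=z_i+1\ge t'$. Consequently
$$F_y(t)-F_y(t')\ge F_{y'}(t)-F_{y'}(t')>0.$$
This contradicts the choice of $t$.

(b) We use induction on $n$, and then on $|C|$. The case $n=0$ is trivial. If $|C|=1$, our family is a product of full exceptional collections.

Otherwise let $t_0=\min C$. When $\phi(t_0)$ is very large, $t_0$ is never a minimizer, and the claim holds by induction. Now lower $\phi(t_0)$ to its given value. The family changes only when $\phi(t_0)$ crosses a value $\phi(t_1)+r$ with $t_1\in C\setminus\{t_0\}$ and $r\in\{0,\dots,n\}$. These values are pairwise distinct. Use the superscripts $+$ and $-$ for the data just above and just below one of them. We assume that the $+$ family generates, and show that the $-$ family does.

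Call $y$ *moving* if $t^+(y)\ne t^-(y)$. In that case $t^+(y)=t_1$ and $t^-(y)=t_0$, and the set $K(y)=\{i\mid t_0\le y_i<t_1\}$ has $r$ elements.

*Case $r<n$.* Fix a moving $y$ and put $K=K(y)$. Let $\tilde y\in Y$ agree with $y$ outside $K$. For $u>t_1$ in $C$, no coordinate $y_i$ with $i\in K$ lies in $[t_1,u)$, so
$$F_{\tilde y}(u)-F_{\tilde y}(t_1)\ge F_y(u)-F_y(t_1)>0.$$
Hence $t^-(\tilde y)\in[t_0,t_1]$. On this range, the coordinates outside $K$ contribute a constant to $F_{\tilde y}$. Moreover $z^-(\tilde y)_i=z^+(y)_i$ for $i\notin K$.

As $\tilde y$ varies, the $K$-coordinates of $z^-(\tilde y)$ therefore run through the family attached to $(J_i)_{i\in K}$ and to the restriction of $\phi^-$ to $C\cap[t_0,t_1]$. By induction on $n$, that family generates the derived category of $\bigotimes_{i\in K}k\mathbb A_{p_i-1}$. So $S_{z^+(y)}$ lies in the thick subcategory generated by the $S_{z^-(\tilde y)}$.

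*Case $r=n$.* Here $t^+(y)\neq t_0$ for all $y$, so the moving elements are exactly those with $t^-(y)=t_0$. For these, $z^-(y)=y$ and $S_{z^+(y)}=\nu^{-1}S_y[n]$. Let $\mathcal B$ be the thick subcategory generated by the $S_y$ with $y$ moving, and let $\mathcal A$ be generated by the remaining members of the family.

The category $\mathcal B$ is admissible, being generated by an exceptional collection. By (a), $\mathcal A\subset{}^\perp\mathcal B=(\nu^{-1}\mathcal B)^\perp$. By assumption $\mathcal A$ and $\nu^{-1}\mathcal B$ generate $\mathcal D$, so this inclusion is an equality. Hence $\mathcal A$ and $\mathcal B$ generate $\mathcal D$. ∎

*Proof of Theorem 4.1.* Take
$$J_i=\{n-p_i+2,\dots,n\}\subset C=\{1,\dots,n\},\qquad\phi(t)=-(1+\tfrac1n)t.$$
For $t=t(y)$, minimality gives
$$\#\{i\mid t\le y_i<u\}\ge u-t+1\qquad(t<u\le n),\tag{4.1}$$
$$\#\{i\mid u\le y_i<t\}\le t-u\qquad(1\le u\le t).\tag{4.2}$$
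If $t<n$, then at least two coordinates of $y$ equal $t$, by (4.1). If $t=n$, then at least one does, by (4.2) with $u=1$.

Put $x(y)_i=y_i$ if $y_i\ge t$, and $x(y)_i=y_i+p_i-1$ otherwise. Then $x(y)_i\equiv z(y)_i\pmod{p_i}$ and $x(y)_i\ge t$. Define
$$E_y=S_{x(y)}[t(y)].$$
These objects generate $\mathcal D$ by Proposition 4.2(b).

Suppose that $\operatorname{Hom}^*(E_y,E_{y'})\ne0$, and mark the data of $y'$ with primes. Then $t\le t'$. For each $i$, either $z'_i-z_i\in\{0,1\}$ or $(z_i,z'_i)=(n,n+1-p_i)$.

We first show that $t'\le t+1$. Otherwise, (4.1) gives at least $t'-t$ indices with $t\le y_i<t'-1$. For these $t\le z'_i<t'$, and hence $t+1\le y'_i<t'$. This contradicts (4.2) for $y'$.

Next we show that $x'-x\in\{0,1\}^n$. If $(z_i,z'_i)=(n,n+1-p_i)$, then $(x_i,x'_i)=(n,n+1)$. Otherwise there are two possibilities. If $y_i<t$, then $z'_i\le t-1$, so $y'_i<t'$. If $y_i\ge t$, then $z'_i\ge t'-1$, so $y'_i\ge t'$. In both cases $x'_i-x_i=z'_i-z_i$.

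It follows that $\operatorname{Hom}^*(E_y,E_{y'})$ is one-dimensional and lies in degree
$$j=\sum_i(x'_i-x_i)-(t'-t).$$
If $t'=t+1$, then two coordinates of $x$ equal $t$, and both increase. So $1\le j\le n-1$. If $t'=t$, then some coordinate of $x'$ equals $t$, and it has not increased. So $0\le j\le n-1$, with $j=0$ exactly when $y=y'$.

Thus $(E_y)$ is simple-minded, and the corresponding silting object is $(n-1)$-silting.

Finally let all $p_i$ equal $n+1$. The case $n=1$ is trivial. Otherwise $\nu^{n+1}\simeq[n(n-1)]$ gives $\nu_{n-1}^{-(n+1)}\simeq[n-1]$, and Lemma 2.1(b) applies. ∎

**Remark 4.3.** When all $p_i$ equal $n+1$, the tuples $(n-t,x_1-t,\dots,x_n-t)$ are Gessel's prime parking functions of length $n+1$, with values counted from $0$. The choice of $t(y)$ is adapted from the cyclic argument that counts parking functions; see [St, Exercise 5.49].

*Proof of Theorem 1.1.* Form $h=\lfloor n/(p-1)\rfloor$ groups of $p-1$ tensor factors. Use Theorem 4.1 on each group, and the algebra itself on each remaining factor. The tensor product is an $(n-h)$-tilting object.

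Conversely, if there is an $e$-tilting object, then Theorem 3.1(a) with $\ell=p-1$ gives $n-e\le h$. This lower bound also follows from the estimate for fractionally Calabi-Yau algebras in [HIMO].

In particular, (a) is equivalent to $h\ge2$, which is (c). By (H3), (a) implies (b). By Theorem 3.1(c), (b) implies $2(n-p)\ge d$, which is (c). ∎

## 5. Flags of sheaves on weighted projective lines

Let $\mathbb E$ be any weighted projective line [GL], with weights $q_1,\dots,q_r$, dualizing element $\vec\omega_{\mathbb E}$ and canonical algebra $\Lambda$. Fix $p\ge2$. When $r,p\ge3$, the algebra $\Lambda\otimes k\mathbb A_{p-1}$ has global dimension $3$. We show that it is derived equivalent to an algebra of global dimension at most $2$.

A *chain* is a diagram $L=(L_1\to\dots\to L_p)$ in $\operatorname{coh}\mathbb E$. For a sheaf $F$, let $F\otimes P_a$ be the chain with $F$ in positions $a,\dots,p$, joined by identity maps, and zero elsewhere. Let $\mathcal R$ be the category of chains with $L_1=0$. The canonical tilting bundle gives an equivalence
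$$\mathsf D^{\rm b}(\mathcal R)\simeq\mathsf D^{\rm b}(\operatorname{mod}\Lambda\otimes k\mathbb A_{p-1}).$$

Put
$$M(L)=\operatorname{Cone}(L_1\otimes P_1\to L)\in\mathsf D^{\rm b}(\mathcal R),\qquad\sigma L=(L_2\to\dots\to L_p\to0).$$
On chains of vector spaces, $M(\sigma-)[-1]$ sends the injective representation supported on $[2,a]$ naturally to the projective one supported on $[a,p]$. So it is the inverse Nakayama functor of $k\mathbb A_{p-1}$, and
$$\nu_2^{-1}N\simeq M(\sigma N)(-\vec\omega_{\mathbb E})\qquad(N\in\mathcal R).\tag{5.1}$$

We use two types of chains of monomorphisms.

**Type I.** Put $\vec\rho=\vec\omega_{\mathbb E}+2\vec c=\sum(q_i-1)\vec x_i$. For $2\le a\le p$ and $e\in\{0,1\}$, define $L^{a,e}$ by
$$L^{a,e}_j=\mathcal O(j\vec\rho+e\vec c)\quad(j\ge a),\qquad L^{a,e}_j=0\quad(j<a).$$
The maps are multiplication by $\prod X_i^{q_i-1}$.

**Type II.** Fix a weighted point, with weight $q$ and coordinate $X$ of degree $\vec x$. Let $Z_m$ be the set of integers congruent to one of $0,\dots,m-1$ modulo $q$. For $1\le m\le q-1$ and $1\le b\le p-1$, put
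$$\Delta_{m,b}=\{i\in Z_{m+1}\mid i<m\}\cup\{\text{the $b$ least elements of $Z_m$ above $m$}\}.$$
Let $i_1<\dots<i_p$ be the $p$ largest elements of $\Delta_{m,b}$. Set $L_j=\mathcal O((i_j-j)\vec x)$, with maps given by powers of $X$. Then $M(L)$ is supported at the chosen point.

Let $U$ be the direct sum of the $M(L)$ over all chains of both types. Each $M(L)$ lies in $\mathcal R$, and is filtered by the objects $(L_j/L_{j-1})\otimes P_j$ with $j\ge2$. We call the nonzero sheaves $L_j/L_{j-1}$ the *pieces* of $U$. They are line bundles or indecomposable torsion sheaves.

**Theorem 5.1.** *The object $U$ is $2$-tilting in $\mathsf D^{\rm b}(\mathcal R)$.*

For $p=2$, this is the familiar tilting sheaf whose endomorphism algebra is a squid. The next two lemmas adapt the relation between rigidity and weak separation [LZ] found in [JKS]; see also [ACFGS]. The plan of treating each weighted point separately was suggested by the gauging of quivers in [CDG].

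Let $\lambda\in\mathbb P^1$ have weight $q\ge1$, and suppose that it lies in the support of $M(L)$. Near $\lambda$, the chain $L$ has the form $(\mathcal O((i_j-j)\vec x))_j$. For type I, we take $i_j=qj$ for $j\ge a$ and $i_j=-\infty$ for $j<a$. Let $I(L)$ be the set of finite $i_j$.

**Lemma 5.2.** *Let $I=I(L)$, and let $I'$ be a translate of $I(L')$ by a multiple of $q$. There are no integers $u_1>u_2>u_3$ such that $u_1,u_3\in I\setminus I'$, $u_2\in I'\setminus I$, and either $|I'|<p$ or $u_3>\min I'$.*

*Proof.* Suppose that such integers exist. The set $I$ contains all multiples of $q$ between its extremes. If $|I'|<p$, then $I'\subset q\mathbb Z$, so $u_2\in I$, a contradiction.

Otherwise, $I$ consists of the largest elements of a set
$$\Delta=\{i\in Z_m\mid i\le\beta\}\cup\{i\in m+q\mathbb Z\mid i\le\alpha\},\qquad\alpha\le\beta,$$
where $m=0$ for type I. The same holds for $I'$, with data $\Delta',m',\alpha',\beta'$. The three integers are at least $\min I$ and $\min I'$, so $u_1,u_3\in\Delta\setminus\Delta'$ and $u_2\in\Delta'\setminus\Delta$.

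However, one of these two differences lies entirely above the other. If $m<m'$, then $\Delta\setminus\Delta'$ lies above $\beta'$, while all elements of $\Delta'$ are at most $\beta'$. The same is true if $m=m'$ and $\alpha\le\alpha'$. The remaining cases are symmetric. This is a contradiction. ∎

Let $\pi:\mathbb E\to\mathbb P^1$ be the coarse map, so that $\pi_*$ is exact. For a chain $L$ of vector bundles and any chain $N$, consider the complex
$$\mathcal H(L,N)=\Big[\bigoplus_{j=1}^p\pi_*\mathcal Hom(L_j,N_j)\longrightarrow\bigoplus_{j=1}^{p-1}\pi_*\mathcal Hom(L_j,N_{j+1})\Big]$$
in degrees $0$ and $1$. Its hypercohomology is $\operatorname{Hom}^*(L,N)$. We extend it to complexes $N$ by totalization.

**Lemma 5.3.** *Let $L,L'$ be of type I or II, let $\varepsilon\in\{0,1\}$, and put $N=\sigma^\varepsilon L'(-\varepsilon\vec\omega_{\mathbb E})$. Then $H^1\mathcal H(L,N)$ vanishes at each point $\lambda$ in the supports of both $M(L)$ and $M(L')$.*

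*Proof.* Near $\lambda$ we have $\mathcal O(-\vec\omega_{\mathbb E})\simeq\mathcal O(\vec x)$. So $N_j=\mathcal O((i''_j-j)\vec x)$ for $j\le p-\varepsilon$, where $i''_j=i'_{j+\varepsilon}$.

Let $\xi$ be a local parameter at $\lambda$. The stalk of $\pi_*\mathcal O(u\vec x)$ is generated by the $\xi^{-v}$ with $qv\le u$. Hence the stalk of $\mathcal H(L,N)$ is the localization of a graded complex of $k[\xi]$-modules. Passing from one graded component to another translates $I'=I(L')$ by a multiple of $q$. Allowing such translations, we need only treat the component $v=0$. It has the following basis:

- $f_j$ in degree $0$, for $j\le p-\varepsilon$ with $-\infty<i_j\le i''_j$;
- $g_j$ in degree $1$, for $j<p-\varepsilon$ with $-\infty<i_j<i''_{j+1}$.

The differential sends $f_j$ to $g_j-g_{j-1}$. Here $g_j$ is omitted if $j=p-\varepsilon$, and $g_{j-1}$ is omitted if $L_j$ is the first nonzero term of $L$.

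Suppose that $g_h$ is not a boundary. By telescoping, some $f_j$ with $j\le h$ and $L_j\ne0$ is absent, and so is some $f_l$ with $h<l\le p-\varepsilon$. Taking $j$ maximal, we get
$$i''_j<i_j<i''_{j+1},\qquad i''_l<i_l.$$
Thus $u_3=i_j$ lies in $I\setminus I'$, and it exceeds $\min I'$ if $|I'|=p$. The interval $(i_j,i''_l]$ contains $l-j$ elements of $I'$ and at most $l-j-1$ of $I$. So it contains some $u_2\in I'\setminus I$. Above $i''_l$ there are at least $p-l+1$ elements of $I$ and at most $p-l$ of $I'$. This gives $u_1\in I\setminus I'$, contradicting Lemma 5.2. ∎

*Proof of Theorem 5.1.* Keep the notation of Lemma 5.3, and put $N'=\nu_2^{-\varepsilon}M(L')$. We first prove that
$$\operatorname{Hom}(M(L),N'[i])=0\qquad(i>0).\tag{5.2}$$
Since $N'_1=0$, these groups are the hypercohomology of $\mathcal H(L,N')$. This complex is acyclic wherever $M(L)$ or $M(L')$ vanishes.

By (5.1), $N'$ has no positive cohomology, and there is a morphism $N\to N'$ that is surjective on $H^0$. Hence $H^i\mathcal H(L,N')=0$ for $i\ge2$, and $H^1\mathcal H(L,N')$ is a quotient of $H^1\mathcal H(L,N)$. By Lemma 5.3, $H^1\mathcal H(L,N')=0$. It remains to check that the sheaf $H^0\mathcal H(L,N')$ has no first cohomology on $\mathbb P^1$.

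If $L$ or $L'$ has type II, this sheaf is torsion. So let $L=L^{a,e}$ and $L'=L^{a',e'}$. The cone of $N\to N'$ is then zero or $N_1\otimes P_1[1]$. The complex $\mathcal H(L,N_1\otimes P_1)\simeq\pi_*\mathcal Hom(L_p,N_1)$ lies in degree zero. Thus our sheaf is a quotient of $H^0\mathcal H(L,N)$. Since $\pi_*\mathcal O(\vec\rho)=\mathcal O_{\mathbb P^1}$, the complex $\mathcal H(L,N)$ is a complex of vector spaces tensored with $\mathcal O_{\mathbb P^1}(e'-e+2\varepsilon)$. This line bundle has degree at least $-1$, and (5.2) follows.

It remains to prove that $U$ generates. Each $M(L)$ is a chain of monomorphisms with indecomposable last term, so it is indecomposable. These objects are pairwise non-isomorphic. This is clear for type I. For type II, $M(L)$ determines the point, and it determines $I=I(L)$ up to translation by $q\mathbb Z$. Then $m$ is the least index for which $Z_{m+1}\cap[\min I,\max I]$ is not contained in $I$, and $b$ counts the elements of $I$ above the lowest missing element of that set.

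So $U$ has $(2+\sum(q_i-1))(p-1)$ indecomposable summands, which is the number of simple $\Lambda\otimes k\mathbb A_{p-1}$-modules. Replace the canonical tilting bundle by a sufficiently negative twist. The pieces of $U$ then become $\Lambda$-modules. They have projective dimension at most one, because $\operatorname{coh}\mathbb E$ is hereditary. Hence $U$ becomes a rigid module of projective dimension at most one, with as many summands as there are simples. Such a module is tilting [Bo]. By (5.2) with $\varepsilon=1$, it is $2$-tilting. ∎

## 6. $d$-tilting bundles from tubular weights

We now prove Theorem 1.3. Let $d=2$, and let the weights be $(q_1,\dots,q_{n-1},p)$, where $(q_i)$ is one of $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, $(2,2,2,2)$. Write $y=X_n$ and $\vec y=\vec x_n$. Let $\mathbb L'\subset\mathbb L$ be generated by $\vec x_1,\dots,\vec x_{n-1}$, and put
$$R'=\bigoplus_{\vec x\in\mathbb L'}R_{\vec x},\qquad\bar R=R/(y)=R'/(y^p).$$
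These are $\mathbb L'$-graded GL complete intersections with weights $(q_i)$, of dimensions $3$ and $2$. Denote their stable categories by $\mathcal T'$ and $\bar{\mathcal T}$. The ring $\bar R$ defines a tubular line $\mathbb E$ with $\vec\omega_{\mathbb E}=\vec\omega+\vec y$, and $\bar{\mathcal T}\simeq\mathsf D^{\rm b}(\operatorname{coh}\mathbb E)$ by (H2).

We use two facts on tubular lines [GL, LM]. Indecomposable sheaves are semistable, and $\tau$ preserves slopes. For each slope, some autoequivalence of the derived category carries the semistable sheaves of that slope onto the torsion sheaves.

### 6.1. A $2$-tilting object in $\mathcal T$

For $n=5$, let $W$ be a Cohen-Macaulay $R'$-module representing $k$ in $\mathcal T'$, and put $\bar W=W/y^pW$.

**Lemma 6.1.** *There is an equivalence $G:\mathsf D^{\rm b}(\operatorname{coh}\mathbb E)\to\bar{\mathcal T}$ such that no $G^{-1}k(\vec x)$ is a shift of a torsion sheaf. For $n=5$, we may also arrange that $G\mathcal O_\lambda\simeq\bar W$ for the simple sheaf $\mathcal O_\lambda$ at an unweighted point $\lambda$.*

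*Proof.* The objects $k(\vec x)$ are indecomposable by (H1). For $n=4$ there are finitely many of them up to suspension. It suffices to move a slope that does not occur among them to $\infty$.

Let $n=5$. Then $\mathcal T'\simeq\mathsf D^{\rm b}(\operatorname{mod}k)$ is generated by $W$. The functors $\bar R\otimes^{\mathbf L}_{R'}-$ and restriction preserve perfect complexes, so adjunction gives
$$\operatorname{Hom}^*_{\bar{\mathcal T}}(\bar W,-)\simeq\operatorname{Hom}^*_{\mathcal T'}(W,-).\tag{6.1}$$
In $\mathcal T'$ we have $W(-\vec c)\simeq W[-2]$, and hence $\bar W\simeq W\oplus W[-1]$. Therefore $\operatorname{End}_{\bar{\mathcal T}}(\bar W)=k$. Also
$$W(\vec\omega_{\mathbb E})\simeq W(\vec\omega_{\mathbb E}-\vec c)[2]=\nu W\simeq W,$$
so $\tau\bar W\simeq\bar W$.

Choose $G$ so that $G^{-1}\bar W$ is a torsion sheaf. It is fixed by $\tau$ and has endomorphism ring $k$, so it is $\mathcal O_\lambda$ for an unweighted point $\lambda$. By (6.1), $\operatorname{Hom}^*(\bar W,k(\vec x))$ is one-dimensional. The Euler form of $\mathcal O_\lambda$ with a torsion sheaf is zero, so $G^{-1}k(\vec x)$ is not a shifted torsion sheaf. ∎

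Let $\bar A$ be the algebra $A^{\rm CM}$ of $\bar R$, and put $B=\bar A\otimes k\mathbb A_{p-1}$. By [Ri], we may assume that $G$ is given by a two-sided tilting complex, without changing it on objects. A $B$-module is a chain $N_2\to\dots\to N_p$ of $\bar A$-modules. We regard it as a module over $R/(y^{p-1})=\bar R[y]/(y^{p-1})$, with $N_a$ in the degrees $\mathbb L'+(a-2)\vec y$. This gives a triangle functor
$$\Psi:\mathsf D^{\rm b}(\mathcal R)\simeq\mathsf D^{\rm b}(\operatorname{mod}B)\to\mathcal T,\qquad\Psi(F\otimes P_a)=GF\otimes_k\big(y^{a-2}k[y]/y^{p-1}k[y]\big).$$

Let $U$ be the object of Theorem 5.1, twisted by any multiple of $\vec c$. Put $\vec v=(p-1)\vec y$ and $Q=(R\otimes_{R'}k)(-\vec v)$. Define
$$V=\Psi U\quad(n=4),\qquad V=\Psi U\oplus Q[1]\quad(n=5).$$

**Proposition 6.2.** *The object $V$ is $2$-tilting in $\mathcal T$.*

*Proof.* For $n=4$ we have $B=A^{\rm CM}$, so $\Psi$ is an equivalence.

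Let $n=5$. The interval $[0,\vec\delta]$ consists of the vertices of $B$ and the single further vertex $\vec v$. The $B$-modules are the $A^{\rm CM}$-modules that vanish at $\vec v$, and $Q$ is the indecomposable projective at $\vec v$. The trace of $Q$ in an indecomposable projective is zero or isomorphic to $Q$, because $y$ is a nonzerodivisor of $R$. So the kernel of $A^{\rm CM}\to B$ is an idempotent ideal that is projective as a module. It follows that $\Psi$ is fully faithful [GL2]. Moreover $\operatorname{Hom}^*(Q,Q)=k$, $\operatorname{Hom}^*(Q,\Psi U)=0$, and $V$ generates $\mathcal T$.

Multiplication by $y^{p-1}$ on $R\otimes_{R'}W$ gives a triangle
$$Q\to R\otimes_{R'}W\to\Psi(\mathcal O_\lambda\otimes P_2)\to Q[1].$$
We have $R\otimes_{R'}W\simeq\operatorname{Hom}_{R'}(R,W)(-\vec v)$, and $B$-modules vanish in the degrees $\vec v+\mathbb L'$. By adjunction, $\operatorname{Hom}^*(\Psi U,R\otimes_{R'}W)=0$. Hence
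$$\operatorname{Hom}^*(\Psi U,Q[1])\simeq\operatorname{Hom}^*(U,\mathcal O_\lambda\otimes P_2).$$

Now use the exact sequence $0\to L^{2,0}\to L^{2,1}\to\mathcal O_\lambda\otimes P_2\to0$, twisted in the same way as $U$. It shows that the right side lies in degree zero and has projective dimension at most one over $\operatorname{End}(U)$. So $V$ is tilting, and $\operatorname{End}(V)$ is the one-point extension of $\operatorname{End}(U)$ by this module. Its global dimension is therefore at most two. ∎

### 6.2. Lifting to $\mathbb X$

For an indecomposable sheaf $F$, define the *phase* of $F[j]$ as
$$\theta(F[j])=j+\tfrac12+\tfrac1\pi\arctan(\operatorname{slope}F).$$
Torsion sheaves have phase $1$. For indecomposable objects, semistability and Serre duality give
$$\operatorname{Hom}(X,X')\ne0\quad\Longrightarrow\quad\theta(X)\le\theta(X')\le\theta(X)+1.\tag{6.2}$$
For $\vec x\in\mathbb L'$, put $\theta(\vec x)=\theta(G^{-1}k(-\vec x))$. By Lemma 6.1 this is never an integer.

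**Lemma 6.3.** *We have*
$$\theta(\vec x+\vec\omega_{\mathbb E})=\theta(\vec x),\qquad\theta(\vec x+\vec x_i)\le\theta(\vec x)\quad(i<n),\qquad\theta(\vec x+\vec c)\le\theta(\vec x)-1.$$
*For $n=4$, we have $\theta(\vec x+\vec c)=\theta(\vec x)-2$.*

*Proof.* The equalities follow from $(\vec\omega_{\mathbb E})=\tau$ and, for $n=4$, from $(\vec c)\simeq[2]$. For the inequalities, by (6.2) it suffices to find nonzero morphisms $k\to k(-\vec x_i)[1]$ and $k\to k(-\vec c)[2]$ in $\bar{\mathcal T}$.

For $n=5$, they come from the arrows and the relations of $\bar A$. For $n=4$, the second is an isomorphism, and the first comes from an arrow if $q_i\ge3$. If $q_i=2$, then the $\bar R$-module $k[X_i]/(X_i^2)$ has finite projective dimension, so $k\simeq k(-\vec x_i)[1]$. ∎

*Proof of Theorem 1.3.* By Lemma 6.3 and the finiteness of $\mathbb L'/\mathbb Z\vec c$, only finitely many values $\theta(\vec x)$ lie in any bounded interval. Choose $\eta>0$ so that none lies in $[h-\eta,h]$ for $h=1,2,3$. Twist $U$ so far that all its pieces have phase in $[1-\eta,1]$.

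Let $\bar s(\vec x)$ be the integer with $1<\theta(\vec x)+\bar s(\vec x)<2$. If $F$ is a piece of $U$ or $\mathcal O_\lambda$, then (6.2) and the choice of $\eta$ give
$$j\in\{0,-1,-2\},\quad\operatorname{Hom}_{\bar{\mathcal T}}(GF,k(-\vec x)[j])\ne0\quad\Longrightarrow\quad\bar s(\vec x)=j.\tag{6.3}$$
Define $s:\mathbb L\to\mathbb Z$ by setting, for $\vec x\in\mathbb L'$,
$$s(\vec x+a\vec y)=\bar s(\vec x)\quad(0\le a\le p-2),\qquad s(\vec x+\vec v)=\bar s(\vec x)+1.$$
By Lemma 6.3, $s$ is order preserving, and it increases strictly under addition of $\vec c$. Since $-\vec\omega=\vec y-\vec\omega_{\mathbb E}$, it also satisfies $s(\vec z-\vec\omega)\ge s(\vec z)$.

We verify (2.1) for $V$. For $1\le e\le p-1$, the functor $-\otimes_kk[y]/(y^e)$, from complexes of $\bar R$-modules to complexes of $R$-modules, has a right adjoint. This adjoint takes the components of $\mathbf R\!\operatorname{Hom}_R(R/(y^e),-)$ with degrees in $\mathbb L'$. Both functors preserve perfect complexes, so the adjunction passes to the stable categories. The complex $\mathbf R\!\operatorname{Hom}_R(R/(y^e),k)$ has cohomology $k$ in degree $0$ and $k(e\vec y)$ in degree $1$.

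Take $e=p+1-a$. We see that $\operatorname{Hom}(\Psi(F\otimes P_a),k(-\vec z)[j])$ can be nonzero only in the following cases, where $\vec x\in\mathbb L'$:

- $\vec z=\vec x+(a-2)\vec y$ and $\operatorname{Hom}(GF,k(-\vec x)[j])\ne0$;
- $\vec z=\vec x+\vec v$ and $\operatorname{Hom}(GF,k(-\vec x)[j-1])\ne0$.

For $j\in\{0,-1\}$, (6.3) gives $s(\vec z)=j$ in both cases. As $U$ is filtered by such objects $F\otimes P_a$, this proves (2.1) for $\Psi U$.

For $n=5$, adjunction and (6.1) show that $\operatorname{Hom}(Q[1],k(-\vec z)[j])$ can be nonzero only in the second case, with $F=\mathcal O_\lambda$. So (2.1) holds for $V$. By Proposition 6.2 and (H4), $\mathbb X$ has a $2$-tilting bundle.

For $n=4$ we also have $s(\vec z+\vec c)=s(\vec z)+2$. Thus (H4) gives $d$-tilting bundles for all hypersurfaces obtained by appending weights. Tensoring $V$ with the algebras $k\mathbb A_{p_i-1}$ of the new weights gives $d$-tilting objects in their stable categories. ∎

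## 7. Blocks and Fano planes

*Proof of Theorem 1.2.* For a block of length $r$, the corresponding tensor product of the $k\mathbb A_{p_i-1}$ has an $(r-1)$-tilting complex. For equal weights this is Theorem 4.1. For $(3,4)$ and $(3,5)$, the algebra is derived equivalent to a path algebra of type $\mathbb E_6$ or $\mathbb E_8$ [HIMO]. For $(4,4,p)$ and $(3,6,p)$ it follows from Proposition 6.2, since a weight $2$ contributes the factor $k$. For a weak block, Theorem 4.1 gives an $(r-1)$-silting complex in the remaining case.

Tensor the complexes of the two blocks with the remaining factors. We obtain a $d$-tilting object in (a), and a $d$-silting object $U$ in (b).

In case (b), Theorem 3.1(a) with $\ell=m-1$ gives $2N\ge d>0$, in the notation of that theorem. Since $\nu_d^{-m}\simeq[2N]$, Lemma 2.1(a) shows that the $U(\ell\vec\omega)$ form a $d$-cluster tilting subcategory of $\mathcal T$. Adding the $R(\vec x)$ gives one in $\mathsf{CM}^{\mathbb L}R$. So $(R,\mathbb L)$ is $d$-CM finite, and (H3) gives the resolution.

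Finally, if $d\ge2p-4$ with $p=\max p_i$, then any two disjoint families of $p-1$ weights are weak blocks. ∎

*Proof of Corollary 1.5.* The Fano condition forces $n\le5$, and the case $n\le3$ is covered by [HIMO]. For $n=5$ the Fano types are $(2,2,2,2,p)$, covered by Theorem 1.3, and $(2,2,2,3,p)$ with $3\le p\le5$.

Let $n=4$ and $p_1\le\dots\le p_4$. If $1/p_1+1/p_2+1/p_3\ge1$, then (1.1) or Theorem 1.3 applies. The other solutions of $\sum1/p_i>1$ are given by the first two columns below.

| $(p_1,p_2,p_3)$ | $p_4$ | $\ell$ | excluded $p_4$ | undecided $p_4$ |
|---|---|---|---|---|
| $(2,3,7)$ | 7–41 | 20 | 21–41 | 7–20 |
| $(2,3,8)$ | 8–23 | 14 | 15–23 | 8–14 |
| $(2,3,9)$ | 9–17 | 8 | all | |
| $(2,3,10)$ | 10–14 | 8 | all | |
| $(2,3,11)$ | 11–13 | 8 | all | |
| $(2,4,5)$ | 5–19 | 14 | 15–19 | 5–14 |
| $(2,4,6)$ | 6–11 | 10 | 11 | 6–10 |
| $(2,4,7)$ | 7–9 | 6 | all | |
| $(2,5,5)$ | 5–9 | 4 | all | |
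| $(2,5,6)$ | 6–7 | 4 | all | |
| $(3,3,4)$ | 4–11 | 8 | 9–11 | 6–8 |
| $(3,3,5)$ | 5–7 | 5 | 6–7 | |
| $(3,4,4)$ | 4–5 | 3 | all | |

In each row the first three weights contribute $2\ell-2$ to $\mu(\ell)$. If $p_4>\ell$, then $\mu(\ell)=2\ell-1$, and Theorem 1.4 excludes $2$-tilting objects in both categories. This accounts for $70$ types. The types $(3,3,4,4)$, $(3,3,4,5)$ and $(3,3,5,5)$ belong to (1.1). There remain the $39$ types in the last column and the three types $(2,2,2,3,p)$. ∎

## References

[ACFGS] J. August, M.-W. Cheung, E. Faber, S. Gratz, S. Schroll, *Categories for Grassmannian cluster algebras of infinite rank*, Int. Math. Res. Not. (2024).

[Bo] K. Bongartz, *Tilted algebras*, Lecture Notes in Math. 903 (1981).

[BH] R.-O. Buchweitz, L. Hille, *Hochschild (co-)homology of schemes with tilting object*, arXiv:1003.4201.

[CDG] S. Cecotti, M. Del Zotto, S. Giacomelli, *More on the N=2 superconformal systems of type $D_p(G)$*, J. High Energy Phys. (2013).

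[CRW] J. Chen, S. Ruan, W. Weng, *ACM tilting bundles on a Geigle-Lenzing projective plane of type $(2,2,2,p)$*, arXiv:2506.13376.

[CW] J. Chen, W. Weng, *An open question for $d$-tilting bundles on Geigle-Lenzing projective spaces*, arXiv:2503.16259.

[D] V. Drinfeld, *DG quotients of DG categories*, J. Algebra 272 (2004).

[GL] W. Geigle, H. Lenzing, *A class of weighted projective curves arising in representation theory of finite-dimensional algebras*, Lecture Notes in Math. 1273 (1987).

[GL2] W. Geigle, H. Lenzing, *Perpendicular categories with applications to representations and sheaves*, J. Algebra 144 (1991).

[HI] N. Hanihara, O. Iyama, *Silting correspondences and Calabi-Yau dg algebras*, preprint (2025).

[HIMO] M. Herschend, O. Iyama, H. Minamoto, S. Oppermann, *Representation theory of Geigle-Lenzing complete intersections*, Mem. Amer. Math. Soc. 285 (2023); arXiv:1409.0668.

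[I] O. Iyama, *Cluster tilting for higher Auslander algebras*, Adv. Math. 226 (2011).

[JKS] B. T. Jensen, A. King, X. Su, *A categorification of Grassmannian cluster algebras*, Proc. Lond. Math. Soc. 113 (2016).

[KY] S. Koenig, D. Yang, *Silting objects, simple-minded collections, t-structures and co-t-structures for finite-dimensional algebras*, Doc. Math. 19 (2014).

[vK] O. van Koert, *Contact homology of Brieskorn manifolds*, Forum Math. 20 (2008).

[LZ] B. Leclerc, A. Zelevinsky, *Quasicommuting families of quantum Plücker coordinates*, Amer. Math. Soc. Transl. Ser. 2, 181 (1998).

[LM] H. Lenzing, H. Meltzer, *The automorphism group of the derived category for a weighted projective line*, Comm. Algebra 28 (2000).

[Ri] J. Rickard, *Derived equivalences as derived functors*, J. London Math. Soc. 43 (1991).

[Ro] R. Rouquier, *Dimensions of triangulated categories*, J. K-Theory 1 (2008).

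[St] R. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.

[T1] R. Tomonaga, *Higher representation infinite algebras and toric Fano stacks of Picard number one or two*, arXiv:2511.02641.

[T2] R. Tomonaga, *Weak del Pezzo surfaces are characterized by the existence of $2$-tilting bundles*, arXiv:2510.26199.

[W] W. Weng, *A recollement approach to Brieskorn-Pham singularities*, arXiv:2512.09692.
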